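\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=2pt}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\Mos}{\mathsf{Mos}}

\title{Global tridiagonalization of the symmetric Toda flow}
\author{Claude}
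\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deift, Li, Nanda, and Tomei (1986) mapped the symmetric Toda flow on $n\times n$ matrices to a family of Toda lattices with up to $2^n-2$ particles in all. Bloch and Karp (2023) derived this map from the geometry of the flag variety. Their embedding theorem assumes a generic spectrum, and the map is neither continuous nor injective on the phase space. We show that the flow on the entire space of real symmetric matrices embeds, as a closed subsystem, into $\binom{n+1}{3}$ uncoupled Toda lattices of three particles each. Five particles each suffice for Hermitian matrices. Among embeddings whose lattices remain connected over every simple spectrum, the number of lattices is optimal, and in the real case so is the total number $(n^3-n)/2$ of particles. For $n\ge3$ no such embedding is a smooth immersion. We also prove that the classical map is injective on the totally nonnegative part for every simple spectrum, and solve a problem of Bloch and Karp on hypersimplices.
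\end{abstract}

\maketitle

\section{Introduction}

\noindent Our subject is the extent to which the symmetric Toda flow is contained in the classical Toda lattice. Let $n\ge2$, let $\F$ be $\R$ or $\C$, and let $\Herm_n$ be the space of $n\times n$ Hermitian matrices over $\F$. The \emph{symmetric Toda flow} \cite{DLNT86} on $\Herm_n$ is
\begin{equation}\label{toda}
\dot M=[M,\pi(M)],
\end{equation}
where $\pi(M)$ is the skew-Hermitian matrix with zero diagonal which agrees with $M$ below the diagonal. We write $M(t)$ for the solution starting at $M$, and call a map $\Psi$ \emph{equivariant} if $\Psi(M(t))=\Psi(M)(t)$ for all $t$. The flow preserves each orbit $\Orb_\lambda\subset\Herm_n$ of matrices with eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. We call $\lambda$ \emph{simple} if these are distinct.

Let $\Jac_m^{>0}$ be the set of \emph{Jacobi matrices}, i.e., real symmetric tridiagonal $m\times m$ matrices with positive subdiagonal entries, and let $\Jac_m^{\ge0}$ be its closure. Flaschka \cite{Fla74} identified \eqref{toda} on $\Jac_m^{>0}$ with the Toda lattice of $m$ particles \cite{Tod67}.

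Deift, Li, Nanda, and Tomei \cite[Section 7]{DLNT86} studied the equivariant map
\begin{equation}\label{DLNT}
M\mapsto\big((M_{(k)})_T\big)_{1\le k\le n-1}.
\end{equation}
Here $M_{(k)}$ is the action of $M$ on $\bigwedge^k\F^n$ as a derivation, and $N_T$ is the Jacobi matrix representing $N$ on the cyclic subspace of the first basis vector. Bloch and Karp \cite[Theorem 6.13]{BK23b} factored \eqref{DLNT} through a twist map, the Pl\"ucker embedding, and Moser's map. Their theorem assumes that for each $k$, the sums $\lambda_I:=\sum_{i\in I}\lambda_i$ with $|I|=k$ are distinct, and it embeds each trajectory into lattices of total size up to $2^n-2$. They also embed the totally positive part of $\Orb_\lambda$. On the whole orbit, however, \eqref{DLNT} forgets the arguments of the Pl\"ucker coordinates, and the matrix sizes drop whenever one of these coordinates vanishes.

Later reductions of the flow are also confined to part of the phase space. Chernyakov, Sharygin, and Talalaev \cite{CST26} identified the fibers of the Lanczos map $M\mapsto M_T$, on the cyclic locus with simple spectrum, with the orbits of a group of symmetries. Mart\'inez Torres and Tomei linearized the flow in dense charts of $\Orb_\lambda$, first for simple $\lambda$ \cite{MT19} and then for all $\lambda$ \cite{MT26}. Each such chart lies in one orbit and contains one fixed point. We ask instead for a single map on all of $\Herm_n$.

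\begin{defn}\label{defn_global}
A \emph{global tridiagonalization of type $(m_1,\dots,m_\ell)$} is a continuous injective map
$$
\Psi=(\Psi_1,\dots,\Psi_\ell):\Herm_n\to\Jac_{m_1}^{\ge0}\times\cdots\times\Jac_{m_\ell}^{\ge0}
$$
such that each $\Psi_i$ is equivariant and \emph{nondegenerate}, meaning that $\Psi_i(\Orb_\lambda)$ meets $\Jac_{m_i}^{>0}$ for every simple $\lambda$.
\end{defn}

Nondegeneracy makes it meaningful to count lattices, since otherwise they could all be merged into one block-diagonal matrix. Our main result is the following (see Theorems \ref{main} and \ref{lower}):

\begin{thm}\label{main_intro}
Let $n\ge2$.
\begin{enumerate}
\item There is a global tridiagonalization of $\Herm_n$ with $\binom{n+1}{3}$ factors, all of size $3$ if $\F=\R$ and all of size $5$ if $\F=\C$. It is a homeomorphism onto a closed subset.
\item Every global tridiagonalization of type $(m_1,\dots,m_\ell)$ satisfies
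$$
\ell\ge\binom{n+1}{3}\quad\text{ and }\quad m_1+\cdots+m_\ell\ge\frac{n^3-n}{2}.
$$
\end{enumerate}
In particular, over $\R$ both bounds are attained.
\end{thm}

Thus no hypothesis on the spectrum or the eigenvectors is needed, no signs have to be recorded separately, and the size is cubic rather than exponential. A new map is unavoidable, and so is some loss of regularity (see Corollary \ref{no_extension} and Theorem \ref{no_smooth}):

\begin{thm}\label{obstruction_intro}
If $\lambda$ has at least three distinct entries, then no equivariant map from $\Orb_\lambda$ to real symmetric tridiagonal matrices of any size is bi-Lipschitz. If $\lambda$ is simple and $n\ge3$, then \eqref{DLNT} does not extend continuously from the totally positive part $\Orb_\lambda^{>0}$ to its closure $\Orb_\lambda^{\ge0}$.
\end{thm}

The classical map nevertheless loses no information on $\Orb_\lambda^{\ge0}$, even when the sums $\lambda_I$ coincide (see Theorem \ref{tnn}):

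\begin{thm}\label{tnn_intro}
For every simple $\lambda$, the map \eqref{DLNT} is injective on $\Orb_\lambda^{\ge0}$. So is the twisted moment map to a product of hypersimplices, which answers \cite[Problem 7.6]{BK23b} affirmatively.
\end{thm}

To prove Theorem \ref{main_intro}, we observe that certain partial traces of the spectral projections of $M(t)$ increase from one integer to another. Each half-integer which can be crossed contributes one lattice, which records the crossing time and a little information about $M$ at that time. Crossing times are a classical tool for attractor--repeller pairs \cite{Con78}, and Kvalheim and Arathoon \cite{KA23} use them to embed basins of attraction into linear flows. The general position argument is modeled on Whitney's \cite{Whi36}. The link between the Toda flow and Bruhat cells is known \cite{Fay92,CSS14}, and our crossings correspond to the $\binom{n+1}{3}$ rank conditions which define the Bruhat order \cite{LS96}.

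\subsection*{Outline}
Section \ref{sec_background} collects background. Sections \ref{sec_crossing} and \ref{sec_clusters} introduce crossing times and clusters of eigenspaces. We construct the embedding in Section \ref{sec_main} and prove its optimality in Section \ref{sec_optimal}. Section \ref{sec_tnn} treats the totally nonnegative part.

\section{Background}\label{sec_background}

\noindent Set $[n]:=\{1,\dots,n\}$ and $\beta:=\dim_\R\F$. A \emph{coordinate subspace} is one spanned by some of the unit vectors $e_1,\dots,e_n$. Let $\F^j$ be the span of $e_1,\dots,e_j$, let $E_j$ be orthogonal projection onto $\F^j$, and set $\sigma_j(M):=\tr(E_jM)$. We write $\Delta_I(g)$ for the minor of $g$ in rows $I$ and the first $|I|$ columns, called a \emph{left-justified minor}. Let $D_+(\lambda)$ and $D_-(\lambda)$ be the diagonal matrices in $\Orb_\lambda$ with weakly decreasing and weakly increasing diagonal, respectively.

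\subsection{The Toda flow}
By Symes \cite{Sym82}, if $Q$ is obtained by Gram--Schmidt orthonormalization of the columns of $\exp(tM)$, then
\begin{equation}\label{symes}
M(t)=Q^{-1}MQ.
\end{equation}
If $M$ preserves a coordinate subspace, then so does $Q$, and the two diagonal blocks of $M$ evolve independently. Also $(cM+c'\Id)(t)=cM(ct)+c'\Id$ for $c,c'\in\R$. From \eqref{toda} we get
\begin{equation}\label{lyapunov}
\frac{d}{dt}\sigma_j(M)=2\sum_{a\le j<b}|M_{a,b}|^2.
\end{equation}
Hence the fixed points are the diagonal matrices, and $\sigma_1+\cdots+\sigma_{n-1}$ strictly increases along every other trajectory. Since $\Orb_\lambda$ is compact with finitely many fixed points, the limits $M(\pm\infty)$ exist and are diagonal. They coincide only if $M$ is fixed.

\subsection{Jacobi matrices and the Moser map}
For a real tridiagonal matrix with diagonal entries $b_i$ and subdiagonal entries $a_i$, the flow reads
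\begin{equation}\label{flaschka}
\dot a_i=a_i(b_{i+1}-b_i),\qquad \dot b_i=2(a_i^2-a_{i-1}^2).
\end{equation}
So $a_i$ vanishes either always or never, and by \eqref{lyapunov} it vanishes if and only if $\sigma_i$ takes the same value at both limits. If no $a_i$ vanishes, then the spectrum $\nu$ is simple and the limits at $\pm\infty$ are $D_\pm(\nu)$ \cite{Mos75}.

Given $m\ge2$, set $\rho_i:=\frac{m-i}{m-1}$ and $\rho:=(\rho_1,\dots,\rho_{m-1})\in\R^{m-1}$. For $y\in\R^{m-1}$, let $\Mos(y)\in\Jac_m^{>0}$ be the matrix with eigenvalues $1=\rho_1>\cdots>\rho_m=0$ whose unit eigenvectors have first entries proportional to $e^{y_1},\dots,e^{y_{m-1}},1$. Moser \cite{Mos75} showed that $\Mos$ is a diffeomorphism onto the set of Jacobi matrices with this spectrum, and that
\begin{equation}\label{moser}
\Mos(y)(t)=\Mos(y+t\rho).
\end{equation}
Let $J_\pm:=D_\pm(\rho_1,\dots,\rho_m)$. Then
\begin{equation}\label{uniform}
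\Mos(y+t\rho)\to J_\pm\ \text{ as }t\to\pm\infty,\quad\text{uniformly for $y$ in bounded sets}.
\end{equation}
Indeed, each $\sigma_j$ converges uniformly by \eqref{lyapunov} and Dini's theorem. The subdiagonal entries then do too, because the trace of the square is constant.

\subsection{Eigenflags and Richardson varieties}
For $M\in\Herm_n$ and $k\in[n-1]$, set $\gamma_k:=\lambda_k-\lambda_{k+1}$, and call $k$ a \emph{gap} of $M$ if $\gamma_k>0$. For a gap $k$, let $V_k=V_k(M)$ be the sum of the eigenspaces of $\lambda_1,\dots,\lambda_k$, and let $P_k=P_k(M)$ be orthogonal projection onto it. The $V_k$ form the \emph{eigenflag} of $M$, and
\begin{equation}\label{projection_sum}
M=\lambda_n\Id+\sum_k\gamma_kP_k.
\end{equation}
The map $P_k$ is real analytic on the open set where $k$ is a gap. The product $\gamma_kP_k$, extended by zero, is continuous on $\Herm_n$.

For a $k$-dimensional subspace $V$, set $s_j^-(V):=\dim(V\cap\F^j)$ and $s_j^+(V):=\dim(E_jV)$, so that
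$$
\max(0,j+k-n)\le s_j^-(V)\le s_j^+(V)\le\min(j,k).
$$
Prescribing all $s_j^-$ defines a Schubert cell in the complex Grassmannian, and prescribing all $s_j^+$ defines an opposite Schubert cell. A nonempty intersection $R_k$ of two such cells is an \emph{open Richardson variety}. We use the following standard facts \cite{Ric92,Bri05}. The variety $R_k$ is irreducible, is stable under invertible diagonal matrices, and has dimension $\sum_j(s_j^+-s_j^-)$. Given such an $R_k$ for each $k$ in a set $K$, the flags $(V_k)_{k\in K}$ with all $V_k\in R_k$ form, if any exist, an open Richardson variety $R$ in a partial flag variety. It is smooth, irreducible, and defined over $\R$, so its $\F$-points form a manifold of real dimension $\beta\dim_\C R$.

\subsection{Total positivity}\label{sec_positivity}
Let $\lambda$ be simple. The \emph{totally nonnegative part} $\Orb_\lambda^{\ge0}$ consists of the matrices $M=g\,\Diag(\lambda)g^{-1}$ with $g$ real orthogonal and all left-justified minors of $g$ nonnegative. It is the closure of the \emph{totally positive part} $\Orb_\lambda^{>0}$, where these minors are positive. We need the following results of Bloch and Karp \cite{BK23a}.
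\begin{itemize}[leftmargin=*]
\item The matrix $g$ is determined by $M$, and the left-justified minors of $h:=((-1)^{i+j}g_{j,i})_{i,j}$ are again nonnegative (positive if $M\in\Orb_\lambda^{>0}$). The flag of $h$ is the \emph{twist} $\vartheta(V)$ of the eigenflag $V$ of $M$.
\item Both parts are invariant under \eqref{toda}, and $\Orb_\lambda^{>0}$ contains $\Orb_\lambda\cap\Jac_n^{>0}$.
\end{itemize}
We also use that whenever $v\le w$ in Bruhat order, some totally nonnegative flag lies in both the opposite Schubert cell of $v$ and the Schubert cell of $w$ \cite{Lus94,Rie99}.

\section{Crossing times}\label{sec_crossing}

\noindent In this section we follow the partial traces $s_{j,k}(M):=\sigma_j(P_k(M))$ along the flow. Formula \eqref{explicit} below is the twisted gradient flow of \cite[Theorem 4.6 and Remark 7.2]{BK23b}, and part (ii) is the known description of the limits by Bruhat cells \cite{Fay92,CSS14}. We include proofs valid for all spectra.

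\begin{lem}\label{monotone}
Let $k$ be a gap of $M=g\,\Diag(\lambda)g^*$, where $g$ is unitary, and let $j\in[n-1]$. Then
\begin{equation}\label{explicit}
s_{j,k}(M(t))=\frac{\sum_{|I|=j}|I\cap[k]|\,|\Delta_I(g^*)|^2e^{2\lambda_It}}{\sum_{|I|=j}|\Delta_I(g^*)|^2e^{2\lambda_It}}.
\end{equation}
\begin{enumerate}
\item This function of $t$ is weakly increasing, with positive derivative wherever its value is not an integer.
\item Its limits as $t\to\pm\infty$ are $s_j^\pm(V_k(M))$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{symes}, $s_{j,k}(M(t))=\tr(E_k\Pi)$, where $\Pi:=g^*QE_jQ^{-1}g$ is orthogonal projection onto $\exp(t\,\Diag(\lambda))g^*\F^j$. This subspace has Pl\"ucker coordinates $p_I=e^{\lambda_It}\Delta_I(g^*)$. By the Cauchy--Binet identity, $\Pi_{i,i}=\sum_{I\ni i}|p_I|^2/\sum_I|p_I|^2$, which gives \eqref{explicit}.

(i) It suffices to differentiate at $t=0$. We have $\dot P_k=[P_k,\pi(M)]$ and $[\pi(M),E_j]=ME_j+E_jM-2E_jME_j$. The matrix $F:=g^*E_jg$ satisfies $F_{a,a}=\sum_b|F_{a,b}|^2$, so
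$$
\dot s_{j,k}=\tr\big(P_k[\pi(M),E_j]\big)=2\sum_{a\le k}\sum_b(\lambda_a-\lambda_b)|F_{a,b}|^2=2\sum_{a\le k<b}(\lambda_a-\lambda_b)|F_{a,b}|^2\ge0.
$$
Equality forces $E_j$ and $P_k$ to commute. Then $E_jP_k$ is a projection, and its trace is an integer.

(ii) The sets $I$ with $|I|=j$ and $\Delta_I(g^*)\ne0$ are the bases of a matroid. The lexicographically first basis maximizes $|I\cap[l]|$ for all $l$ at once, and $\lambda_I=j\lambda_n+\sum_l\gamma_l|I\cap[l]|$. Since $\gamma_k>0$, every basis maximizing $\lambda_I$ therefore maximizes $|I\cap[k]|$. So the limit at $+\infty$ is
$$
\max_I|I\cap[k]|=\rank(E_kg^*E_j)=s_j^+(V_k).
$$
Likewise the limit at $-\infty$ is $\min_I|I\cap[k]|=j-\rank((\Id-E_k)g^*E_j)=s_j^-(V_k)$.
\end{proof}

\begin{cor}\label{connections}
Let $\lambda$ be simple and let $D\in\Orb_\lambda$ be diagonal. Then $\Orb_\lambda^{\ge0}$ contains a trajectory from $D_-(\lambda)$ to $D$ and one from $D$ to $D_+(\lambda)$, possibly constant.
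\end{cor}

\begin{proof}
By Lemma \ref{monotone}(ii), the eigenflag of $M(-\infty)$ is the coordinate flag in the Schubert cell of the eigenflag of $M$. The eigenflag of $M(+\infty)$ is the coordinate flag in its opposite Schubert cell. The matrices $D_+(\lambda)$ and $D_-(\lambda)$ correspond to the minimum and maximum of the Bruhat order, so the result follows from Section \ref{sec_positivity}.
\end{proof}

\begin{defn}
Let $\mathcal A$ be the set of integer triples $\alpha=(j,k,r)$ with $j,k\in[n-1]$ and $\max(0,j+k-n)<r\le\min(j,k)$. If $k$ is a gap of $M$, we define the \emph{crossing time}
$$
\tau_\alpha(M):=\inf\{t\in\R:s_{j,k}(M(t))>r-\tfrac12\}\in[-\infty,\infty].
$$
\end{defn}

There are $k(n-k)$ triples for each $k$, so $|\mathcal A|=\binom{n+1}{3}$. Whenever $\alpha$ appears in a formula, $k$ denotes its middle entry.

\begin{lem}\label{crossing}
On the open set where $k$ is a gap, the following hold.
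\begin{enumerate}
\item The map $\tau_\alpha$ is continuous, and real analytic where it is finite.
\item We have $\tau_\alpha(M(t))=\tau_\alpha(M)-t$, and $\tau_\alpha(cM+c'\Id)=\tau_\alpha(M)/c$ for $c>0$.
\item We have $\tau_\alpha=-\infty$ if and only if $r\le s_j^-(V_k)$, and $\tau_\alpha=+\infty$ if and only if $r>s_j^+(V_k)$.
\end{enumerate}
In particular, knowing which $\tau_{(j,k,r)}$ equal $-\infty$ and which equal $+\infty$ determines the open Richardson variety $R_k$ containing $V_k$. Exactly $\dim_\C R_k$ of them are finite.
\end{lem}

\begin{proof}
Let $t\in\R$. By Lemma \ref{monotone}(i), $\tau_\alpha(M)<t$ if and only if $s_{j,k}(M(t))>r-\frac12$, and $\tau_\alpha(M)>t$ if and only if $s_{j,k}(M(t))<r-\frac12$. These conditions are open, so $\tau_\alpha$ is continuous. Analyticity follows from the implicit function theorem. Part (ii) is immediate, and (iii) follows from Lemma \ref{monotone}(ii).
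\end{proof}

\section{Clusters of eigenspaces}\label{sec_clusters}

\noindent For certain block-diagonal matrices, too few crossing times are finite for general position to apply to the whole matrix at once. In this section we define a continuous quantity which sees one block at a time.

\begin{defn}
Let $k<l$ be consecutive gaps of $M$. We say that $M$ \emph{splits} between $k$ and $l$ if $V_k\subseteq C\subseteq V_l$ for some coordinate subspace $C$. Cutting the list of gaps wherever $M$ splits divides it into \emph{clusters}. For a set $K$ of gaps, let $M_K:=\sum_{k\in K}\gamma_kP_k$. For $i\in[n-1]$, define
$$
\delta_i(M):=\lambda_1+\cdots+\lambda_i-\max_{|I|=i}\sum_{a\in I}M_{a,a}.
$$
\end{defn}

The inequalities $\delta_i\ge0$ say that the diagonal of $M$ lies in the permutohedron of $\lambda$.

\begin{lem}\label{clusters}
Let $M\in\Herm_n$.
\begin{enumerate}
\item We have $\delta_i(M)\ge0$ for all $i$. The matrix $M$ splits between consecutive gaps $k<l$ if and only if $\delta_i(M)=0$ for some $k\le i\le l$.
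\item The matrices $M(t)$ and $M$ have the same clusters.
\item If $K$ is a union of consecutive clusters, then $M_K(t)=M(t)_K$, and $\delta_i(M_K)=\delta_i(M)$ for $\min K\le i\le\max K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $E_C$ for orthogonal projection onto $C$. By \eqref{projection_sum},
$$
\delta_i(M)=\min_C\sum_k\gamma_k\big(\min(i,k)-\tr(E_CP_k)\big),
$$
where $C$ ranges over coordinate subspaces of dimension $i$, and $k$ over gaps. Each term is nonnegative, and it vanishes exactly when one of $C$ and $V_k$ contains the other.

(ii) If $V_k\subseteq C\subseteq V_l$ for consecutive gaps $k<l$, then $M$ preserves $C$. Hence so does the matrix $Q$ in \eqref{symes}. Since the eigenflag of $M(t)$ is $(Q^{-1}V_k)_k$, the splitting persists for all $t$.

(iii) Choose coordinate subspaces $C_1\subseteq V_{\min K}$ and $C_2\supseteq V_{\max K}$ exhibiting the splittings at the two ends of $K$. If there is no earlier gap take $C_1=0$, and if there is no later gap take $C_2=\F^n$. Both $M$ and $M_K$ are block diagonal for
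$$
\F^n=C_1\oplus(C_2\cap C_1^\perp)\oplus C_2^\perp.
$$
Their middle blocks differ by a scalar matrix, and the outer blocks of $M_K$ are scalar. The same holds for $M(t)$ and $M(t)_K$, with the same scalars. As the blocks evolve independently, $M_K(t)=M(t)_K$.

For both $M$ and $M_K$, every eigenvalue of a block is at least every eigenvalue of a later block. Hence the same is true of the diagonal entries. For $\dim C_1\le i\le\dim C_2$, the number $\delta_i$ is therefore computed from the middle block alone, and it is unchanged by adding a scalar to that block.
\end{proof}

\begin{defn}
Let $\delta_{k,l}$ be the minimum of $\delta_i$ over all $i$ weakly between $k$ and $l$. If $k$ is a gap of $M$, set
$$
Y_k(M):=P_k+\gamma_k^{-2}\sum_{l\ne k}\delta_{k,l}\,\gamma_lP_l\in\Herm_n.
$$
\end{defn}

\begin{lem}\label{Y}
The map $Y_k$ is continuous where $k$ is a gap, and locally Lipschitz on the manifold of matrices with any given set of gaps containing $k$. Moreover:
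\begin{enumerate}
\item $Y_k(cM+c'\Id)=Y_k(M)$ for $c>0$;
\item $Y_k(M_K)=Y_k(M)$ if $K\ni k$ is a union of consecutive clusters;
\item $Y_k(M)$ determines the cluster of $M$ containing $k$, and $P_l(M)$ for all $l$ in that cluster.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $\delta_i$ and $\gamma_i$ are Lipschitz, homogeneous of degree one, and unchanged by adding scalars. This gives the regularity and (i). By Lemma \ref{clusters}(i), $Y_k(M)$ is a linear combination, with positive coefficients, of exactly those $P_l$ with $l$ in the cluster of $k$. So these $l$ are the gaps of $Y_k(M)$, and $P_l(Y_k(M))=P_l(M)$, proving (iii). Part (ii) now follows from Lemma \ref{clusters}(iii).
\end{proof}

\section{Global tridiagonalization}\label{sec_main}

\subsection{The construction}
Fix $m\ge2$, and let $\mathcal F$ be the vector space of tuples $f=(f_\alpha)_{\alpha\in\mathcal A}$ of real linear maps $f_\alpha:\Herm_n\to\R^{m-1}$.

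\begin{defn}\label{defn_theta}
Let $f\in\mathcal F$. If $k$ is a gap of $M$ and $\tau_\alpha=\tau_\alpha(M)$ is finite, set
$$
Z_\alpha(M):=Y_k(M(\tau_\alpha)),\qquad y_\alpha(M):=f_\alpha(Z_\alpha(M))-\gamma_k\tau_\alpha\rho.
$$
Define $\Theta=(\Theta_\alpha)_{\alpha\in\mathcal A}:\Herm_n\to(\Jac_m^{\ge0})^{\mathcal A}$ by
$$
\Theta_\alpha(M):=\lambda_{k+1}\Id+\begin{cases}
\gamma_k\,\Mos(y_\alpha(M)),&\text{if $\gamma_k>0$ and $\tau_\alpha$ is finite};\\
\gamma_kJ_\pm,&\text{if $\gamma_k>0$ and $\tau_\alpha=\mp\infty$};\\
0,&\text{if $\gamma_k=0$}.
\end{cases}
$$
\end{defn}

Thus the eigenvalues of $\Theta_\alpha(M)$ are equally spaced from $\lambda_k$ to $\lambda_{k+1}$.

\begin{eg}
Let $n=2$, $\F=\R$, and $m=3$, so that $\mathcal A=\{(1,1,1)\}$. Let $M$ be the projection onto $(\cos\theta,\sin\theta)$, with both entries nonzero, and let $\epsilon$ be the sign of $\tan\theta$. Then $\tau_\alpha=\log|\tan\theta|$ and $Z_\alpha=\frac12\left[\begin{smallmatrix}1&\epsilon\\ \epsilon&1\end{smallmatrix}\right]$. For $f_\alpha(Z):=(0,2Z_{1,2})$, the eigenvectors of $\Theta_\alpha(M)$ have first entries proportional to
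$$
\big(|\cot\theta|,\ e^{\epsilon}|\cot\theta|^{1/2},\ 1\big).
$$
So the circle $\Orb_{(1,0)}$ maps onto two different trajectories from $J_-$ to $J_+$ together with their endpoints. The third particle serves to record $\epsilon$.
\end{eg}

\begin{lem}\label{continuous}
For every $f\in\mathcal F$, the map $\Theta$ is continuous and proper, and each $\Theta_\alpha$ is equivariant and nondegenerate.
\end{lem}

\begin{proof}
By Lemma \ref{crossing}(ii), $Z_\alpha$ is constant on trajectories, and $y_\alpha(M(t))=y_\alpha(M)+\gamma_kt\rho$. Equivariance follows from \eqref{moser} and the scaling property of the flow.

Continuity is clear where $\gamma_k>0$ and $\tau_\alpha$ is finite. It holds where $\gamma_k=0$ because $\|\Theta_\alpha-\lambda_{k+1}\Id\|=\gamma_k$ in the operator norm. Now suppose that $\gamma_k(M)>0$ and $\tau_\alpha(M)=\mp\infty$, and let $M'\to M$. Then $-\gamma_k(M')\tau_\alpha(M')\to\pm\infty$. Also $Z_\alpha(M')$, where defined, stays bounded, since $Y_k$ is bounded on a compact neighborhood of the orbit of $M$. So $\Theta_\alpha(M')\to\Theta_\alpha(M)$ by \eqref{uniform}.

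The map is proper because $\max_\alpha\|\Theta_\alpha(M)\|=\|M\|$. Finally, if $\lambda$ is simple and the eigenflag is generic, then $s_j^-(V_k)=\max(0,j+k-n)$ and $s_j^+(V_k)=\min(j,k)$. All crossing times are then finite, which proves nondegeneracy.
\end{proof}

\subsection{Injectivity}
We first normalize a pair of matrices with the same image, and then count parameters.

\begin{defn}
Let $M\ne M'$ have the same spectrum, with $\lambda_1=1$, $\lambda_n=0$, and set of gaps $K$. We call $(M,M')$ a \emph{reduced pair} if:
\begin{enumerate}[label=(R\arabic*)]
\item for each $k\in K$, the subspaces $V_k(M)$ and $V_k(M')$ lie in the same open Richardson variety $R_k$;
\item there are no consecutive gaps between which both $M$ and $M'$ split;
\item $\tau_{\alpha_0}(M)=0$, where $\alpha_0$ is the lexicographically first element of the set $S$ of all $\alpha\in\mathcal A$ such that $k\in K$ and $\tau_\alpha(M)$ is finite.
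\end{enumerate}
We call $(R_k)_{k\in K}$ the \emph{type} of the pair.
\end{defn}

By Lemma \ref{crossing}, the set $S$ depends only on the type, and $|S|=\sum_{k\in K}\dim_\C R_k$. It is nonempty, because some $R_k$ contains two points and is irreducible.

\begin{lem}\label{reduction}
If $\Theta$ is not injective, then there is a reduced pair $(M,M')$ such that for all $\alpha\in S$, the matrix $X_\alpha:=Z_\alpha(M)-Z_\alpha(M')$ is nonzero and
\begin{equation}\label{collision}
f_\alpha(X_\alpha)=\gamma_k\big(\tau_\alpha(M)-\tau_\alpha(M')\big)\rho.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\Theta(M)=\Theta(M')$ with $M\ne M'$. The eigenvalues of the $\Theta_\alpha$ show that $M$ and $M'$ have the same spectrum. For each $\alpha$ with $\gamma_k>0$, the two crossing times are both $-\infty$, both $+\infty$, or both finite. In the last case $y_\alpha(M)=y_\alpha(M')$, since $\Mos$ is injective. Thus (R1) holds, by Lemma \ref{crossing}.

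Cut the list of gaps wherever both matrices split. By \eqref{projection_sum}, some piece $K$ contains a gap $k$ with $P_k(M)\ne P_k(M')$. This $K$ is a union of consecutive clusters of each matrix. Replace $(M,M')$ by $(M_K,M'_K)$. The new matrices are distinct and satisfy (R1) and (R2). By Lemmas \ref{clusters} and \ref{Y}(ii), the quantities $\tau_\alpha$ and $y_\alpha$ with $k\in K$ are unchanged.

Next rescale so that $\lambda_1=1$. This leaves each $y_\alpha$ unchanged, by Lemmas \ref{crossing}(ii) and \ref{Y}(i). Then flow both matrices for the same time to achieve (R3), which adds the same vector to $y_\alpha(M)$ and $y_\alpha(M')$. We obtain a reduced pair with $y_\alpha(M)=y_\alpha(M')$ for all $\alpha\in S$, and this is \eqref{collision}.

Suppose that $X_\alpha=0$ for some $\alpha\in S$. By \eqref{collision}, the two crossing times have a common value $\tau$, and so $Y_k(M(\tau))=Y_k(M'(\tau))$. By Lemmas \ref{Y}(iii) and \ref{clusters}(ii), the cluster containing $k$ is the same for $M$ and $M'$. By (R2), this cluster is all of $K$. Lemma \ref{Y}(iii) then gives $P_l(M(\tau))=P_l(M'(\tau))$ for all $l\in K$. Hence $M(\tau)=M'(\tau)$, contradicting $M\ne M'$.
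\end{proof}

\begin{lem}\label{dimension}
The reduced pairs of a given type lie in a manifold $\mathcal Y$ of dimension less than $2\beta|S|$. On $\mathcal Y$, both $X_\alpha$ and the right side of \eqref{collision} are defined and locally Lipschitz for all $\alpha\in S$.
\end{lem}

\begin{proof}
We may assume that a reduced pair of this type exists. Let $R$ be the variety of flags $(V_k)_{k\in K}$ with $V_k\in R_k$, and set $d:=\dim_\C R$.

Let $k<l$ be consecutive in $K$, and suppose that $V\subseteq V'$ for all $(V,V')\in R_k\times R_l$. The sum of all $V\in R_k$ is stable under diagonal matrices, so it is a coordinate subspace. It is contained in every $V'\in R_l$, contradicting (R2). Therefore the condition $V\subseteq V'$ defines a proper closed subvariety of the irreducible variety $R_k\times R_l$. Applying this to $\lfloor|K|/2\rfloor$ disjoint consecutive pairs in $K$ gives
$$
d\le|S|-\lfloor|K|/2\rfloor.
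$$

Consider all pairs $\big(\sum_{k\in K}\gamma_kP_k,\ \sum_{k\in K}\gamma_kP'_k\big)$, where the $\gamma_k$ are positive with sum $1$ and both flags are $\F$-points of $R$. They form a manifold of dimension $|K|-1+2\beta d$. This manifold is invariant under the simultaneous flow, because $R$ is determined by the limits in Lemma \ref{monotone}(ii). The smooth function $\tau_{\alpha_0}(M)$ has derivative $-1$ along the flow. So its zero set $\mathcal Y$ is a manifold, and
$$
\dim\mathcal Y=|K|-2+2\beta d\le2\beta|S|+|K|-2-2\lfloor|K|/2\rfloor\le2\beta|S|-1.
$$
The last assertion follows from Lemmas \ref{crossing}(i) and \ref{Y}.
\end{proof}

We can now prove the first part of Theorem \ref{main_intro}.

\begin{thm}\label{main}
Let $m=2\beta+1$. For all $f\in\mathcal F$ outside a set of Lebesgue measure zero, $\Theta$ is a global tridiagonalization and a homeomorphism onto a closed subset of $(\Jac_m^{\ge0})^{\mathcal A}$.
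\end{thm}

\begin{proof}
By Lemma \ref{continuous}, it suffices to prove injectivity. There are finitely many types of reduced pairs. Fix one, and let $\mathcal Y'$ be the open subset of $\mathcal Y$ where $X_\alpha\ne0$ for all $\alpha\in S$. By Lemma \ref{reduction}, it is enough to show that the set $\mathcal B$ of those $f$ which satisfy all the equations \eqref{collision} at some point of $\mathcal Y'$ is null.

Fix a real basis of $\Herm_n$, so that each $f_\alpha$ is a matrix with $m-1=2\beta$ rows. Cover $\mathcal Y'$ by countably many charts $U$, on each of which, for every $\alpha\in S$, some fixed coordinate of $X_\alpha$ is nowhere zero. On $U$, we can solve \eqref{collision} for the corresponding column of $f_\alpha$. This expresses $2\beta|S|$ entries of $f$ as locally Lipschitz functions of the point of $U$ and the remaining entries of $f$. So $\mathcal B$ is covered by countably many locally Lipschitz images of open sets of dimension
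$$
\dim\mathcal Y+\dim\mathcal F-2\beta|S|<\dim\mathcal F,
$$
by Lemma \ref{dimension}. Such images are null.
\end{proof}

\begin{rmk}
One can avoid the generic choice by using larger lattices. Take $m=\dim_\R\Herm_n+2$, and let each $f_\alpha$ be any injection whose image does not contain $\rho$. Then \eqref{collision} forces $X_\alpha=0$, so $\Theta$ is injective by Lemma \ref{reduction}. In either version, $\Theta$ is less explicit than \eqref{DLNT}: evaluating it requires finding the time at which \eqref{explicit} equals a given half-integer.
\end{rmk}

\section{Optimality}\label{sec_optimal}

\subsection{The number of lattices and particles}
Our lower bounds rest on a rigidity property: a connected lattice can only distinguish two classes of fixed points.

\begin{lem}\label{rigidity}
Let $\lambda$ be simple, let $X$ be $\Orb_\lambda$ or $\Orb_\lambda^{\ge0}$, and let $m\ge2$. Suppose that $\Psi:X\to\Jac_m^{\ge0}$ is continuous and equivariant, and takes some value in $\Jac_m^{>0}$. Then there is a simple $\nu$ such that $\Psi(D_\pm(\lambda))=D_\pm(\nu)$, and $\Psi$ sends every diagonal matrix in $X$ to $D_+(\nu)$ or $D_-(\nu)$.
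\end{lem}

\begin{proof}
By continuity, $\Psi(M(\pm\infty))=\Psi(M)(\pm\infty)$. Together with Corollary \ref{connections}, this shows that all values of $\Psi$ have the same spectrum $\nu$. It is simple, since one value is a Jacobi matrix. By Corollary \ref{connections} and \eqref{lyapunov}, every diagonal $D\in X$ satisfies
$$
\sigma_i(\Psi(D_-(\lambda)))\le\sigma_i(\Psi(D))\le\sigma_i(\Psi(D_+(\lambda)))\quad\text{ for all }i.
$$
A trajectory mapping into $\Jac_m^{>0}$ has limits which map to $D_\pm(\nu)$, and these two matrices maximize and minimize every $\sigma_i$. Hence $\Psi(D_\pm(\lambda))=D_\pm(\nu)$.

Suppose that $\Psi(D)\ne D_-(\nu)$. Then the image of a trajectory from $D$ to $D_+(\lambda)$ does not lie in $\Jac_m^{>0}$, so some $a_i$ vanishes on it, where $1\le i<m$. The first $i$ diagonal entries of $\Psi(D)$ are therefore $\nu_1,\dots,\nu_i$ in some order. In particular, $\nu_1$ precedes $\nu_m$ on the diagonal of $\Psi(D)$. If $\Psi(D)\ne D_+(\nu)$, the same argument for a trajectory from $D_-(\lambda)$ to $D$ shows that $\nu_m$ precedes $\nu_1$. These cannot both happen.
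\end{proof}

\begin{thm}\label{lower}
A global tridiagonalization $\Psi$ of type $(m_1,\dots,m_\ell)$ satisfies $\ell\ge\binom{n+1}{3}$ and $\sum_im_i\ge3\binom{n+1}{3}=\frac{n^3-n}{2}$.
\end{thm}

\begin{proof}
For a permutation $w$, let $D_w(\lambda):=\Diag(\lambda_{w(1)},\dots,\lambda_{w(n)})$. Suppose that $m_i\ge2$. For simple $\lambda$, Lemma \ref{rigidity} says that the diagonal of $\Psi_i(D_w(\lambda))$ is strictly decreasing or strictly increasing. The simple spectra form a connected set, so which case occurs depends only on $w$. We obtain a nonconstant function $\epsilon_i$ from permutations to $\{+,-\}$ such that
\begin{equation}\label{two_values}
\Psi_i(D_w(\lambda))=\Psi_i(D_{\epsilon_i(w)}(\lambda)).
\end{equation}
By continuity, \eqref{two_values} holds for all $\lambda$, simple or not.

Let $\omega_k:=(1,\dots,1,0,\dots,0)$ have $k$ ones, where $k\in[n-1]$. Choose diagonal matrices
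$$
D_-(\omega_k)=D^{k,0},\ D^{k,1},\ \dots,\ D^{k,k(n-k)}=D_+(\omega_k),
$$
each obtained from the previous one by changing adjacent diagonal entries $0,1$ to $1,0$. There are two real trajectories from $D^{k,p-1}$ to $D^{k,p}$ which vary only in that $2\times2$ block, one for each sign of its off-diagonal entry. Set
$$
L_{k,p}:=\{i\in[\ell]:\Psi_i(D^{k,p-1})\ne\Psi_i(D^{k,p})\}.
$$
This set is nonempty by injectivity. Each $i\in L_{k,p}$ has $m_i\ge2$, since the flow on $1\times1$ matrices is trivial.

We claim that the $\binom{n+1}{3}$ sets $L_{k,p}$ are pairwise disjoint. For fixed $k$, the map $\Psi_i$ takes at most two values on the $D^{k,p}$, by \eqref{two_values}. Whenever its value changes, $\sum_j\sigma_j$ strictly increases, so it changes at most once. Next, if $i\in L_{k,p}$, then $\Psi_i(D_+(\omega_k))\ne\Psi_i(D_-(\omega_k))$. By \eqref{two_values}, $\epsilon_i(w)$ then depends only on $D_w(\omega_k)$. Thus $\epsilon_i$ is invariant under left multiplication by the transposition $(a\ \,a+1)$ for every $a\ne k$. If this held for two values of $k$, then $\epsilon_i$ would be invariant under all adjacent transpositions, and so constant. This proves the claim and the first inequality.

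It remains to show that $\sum_{i\in L_{k,p}}m_i\ge3$. If not, then $L_{k,p}=\{i\}$ with $m_i=2$. Every other component of $\Psi$ has equal limits on our two trajectories, so it takes a single value on their union. But $\Jac_2^{\ge0}$ contains only one nonconstant trajectory with a given spectrum. So the two trajectories have the same image under $\Psi$, contradicting injectivity.
\end{proof}

\subsection{Regularity}
Lemma \ref{rigidity} also explains the difficulty at the boundary noted in \cite[Remark 7.4]{BK23b}.

\begin{cor}\label{no_extension}
Let $\lambda$ be simple and $n\ge3$. Then the first component $\Orb_\lambda^{>0}\to\Jac_n^{>0}$, $M\mapsto M_T$ of \eqref{DLNT} has no continuous extension to $\Orb_\lambda^{\ge0}$.
\end{cor}

\begin{proof}
An extension would be equivariant and take values in $\Jac_n^{\ge0}$, by density. It would be the identity on $\Orb_\lambda\cap\Jac_n^{>0}$, whose closure contains all $n!$ diagonal matrices of $\Orb_\lambda$ \cite{Tom84}. Since $n!>2$, this contradicts Lemma \ref{rigidity}.
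\end{proof}

The next result allows subdiagonal entries of any sign, and does not assume nondegeneracy. In particular, it applies to products of lattices, regarded as block-diagonal matrices.

\begin{thm}\label{no_smooth}
Suppose that $\lambda$ has at least three distinct entries. Then no equivariant map $\Psi$ from $\Orb_\lambda$ to the real symmetric tridiagonal $N\times N$ matrices is bi-Lipschitz. In particular, none is an injective $C^1$ immersion.
\end{thm}

\begin{proof}
Suppose that $\Psi$ is bi-Lipschitz. By restricting to a $3\times3$ block, we may assume that $\lambda=(\lambda_1>\lambda_2>\lambda_3)$. For a nonconstant trajectory, set
$$
\chi(M):=\lim_{t\to\infty}t^{-1}\log\|M(t)-M(\infty)\|
$$
when the limit exists. The map $\Psi$ preserves $\chi$. If $T$ is tridiagonal and $T(\infty)=\Diag(\nu_1,\dots,\nu_N)$, then by \eqref{flaschka} each nonzero $a_i$ decays with exponent $\nu_{i+1}-\nu_i<0$. The $b_i$ converge at least twice as fast as the slowest $a_i$. Hence
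\begin{equation}\label{exponent}
\chi(T)=\max\{\nu_{i+1}-\nu_i:a_i\ne0\}.
\end{equation}

Let $M$ and $M'$ be real and nondiagonal, with off-diagonal support $\{(1,2),(2,1)\}$ and $\{(1,3),(3,1)\}$ respectively, and with $M(\infty)=M'(\infty)=D_+(\lambda)$. Then
$$
\chi(M)=\lambda_2-\lambda_1>\lambda_3-\lambda_1=\chi(M').
$$
On the other hand, there is a chain of trajectories
$$
M'(-\infty)=\Diag(\lambda_3,\lambda_2,\lambda_1)\to\Diag(\lambda_2,\lambda_3,\lambda_1)\to\Diag(\lambda_2,\lambda_1,\lambda_3)=M(-\infty).
$$
So if $a_i\ne0$ in $\Psi(M)$, then \eqref{lyapunov} gives
$$
\sigma_i(\Psi(M'(-\infty)))\le\sigma_i(\Psi(M(-\infty)))<\sigma_i(\Psi(D_+(\lambda))),
$$
whence $a_i\ne0$ in $\Psi(M')$ too. Both images have the same limit at $+\infty$. By \eqref{exponent}, $\chi(\Psi(M'))\ge\chi(\Psi(M))$, a contradiction. The last assertion follows because $\Orb_\lambda$ is compact.
\end{proof}

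\section{The totally nonnegative part}\label{sec_tnn}

\noindent We return to the map \eqref{DLNT}, and to a companion map of Bloch and Karp. Let $\mu_{k,n}$ send a $k$-dimensional subspace to the diagonal of the orthogonal projection onto it. Its image is a hypersimplex. If $V$ is the eigenflag of $M$, the companion map is
\begin{equation}\label{hypersimplex}
M\mapsto\big(\mu_{k,n}(\vartheta(V)_k)\big)_{1\le k\le n-1}.
\end{equation}
Problem 7.6 of \cite{BK23b} asks whether \eqref{hypersimplex} is injective on $\Orb_\lambda^{\ge0}$.

\begin{thm}\label{tnn}
For every simple $\lambda$, both \eqref{DLNT} and \eqref{hypersimplex} are injective on $\Orb_\lambda^{\ge0}$.
\end{thm}

\begin{proof}
Let $M\ne M'$ lie in $\Orb_\lambda^{\ge0}$, and let $h\ne h'$ be the associated orthogonal matrices from Section \ref{sec_positivity}. Let $k$ be the first index at which their columns $v$ and $v'$ differ. Both determinants equal $1$, so $k\le n-1$. Let $A$ be the matrix of the first $k-1$ columns, and set $x:=v-v'$ and $u:=v+v'$. Since $x$ is nonzero and orthogonal to the columns of $A$, the matrix $[A\,|\,x]$ has rank $k$. For $|I|=k$, put $p_I:=\Delta_I(h)\ge0$ and $p'_I:=\Delta_I(h')\ge0$. Then
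\begin{equation}\label{sum_difference}
\Delta_I([A\,|\,x])=p_I-p'_I,\qquad\Delta_I([A\,|\,u])=p_I+p'_I.
\end{equation}

First consider \eqref{DLNT}. The matrix $(M_{(k)})_T$ determines the spectral measure of $M_{(k)}$ at $e_1\wedge\cdots\wedge e_k$. The eigenvectors of $M_{(k)}$ are wedges of columns of $g$, with first entries $\pm p_I$. So this measure has mass $\sum_{\lambda_I=c}p_I^2$ at each $c\in\R$.

By \eqref{sum_difference}, the sets $I$ with $p_I\ne p'_I$ are the bases of a matroid. Its lexicographically first basis $I_0$ maximizes every $|I\cap[l]|$. Since all $\gamma_l$ are positive, $I_0$ is the only basis with $\lambda_I=\lambda_{I_0}$. The masses at $\lambda_{I_0}$ for $M$ and $M'$ therefore differ by $p_{I_0}^2-(p'_{I_0})^2$, which is nonzero because both minors are nonnegative. Hence $(M_{(k)})_T\ne(M'_{(k)})_T$.

Now suppose that \eqref{hypersimplex} agrees on $M$ and $M'$. Its $k$th component gives $v_i^2=(v'_i)^2$ for all $i$, so $u$ vanishes on the support $B$ of $x$. Let $A_B$ be the submatrix of $A$ in rows $B$, and let $r$ be its rank. The restriction of $x$ to $B$ is nonzero and orthogonal to the columns of $A_B$. Hence $[A\,|\,x]$ has $r+1$ independent rows indexed by elements of $B$. Extend these to a set $I$ of $k$ independent rows, so that $p_I-p'_I\ne0$. The same $r+1$ rows of $[A\,|\,u]$ are rows of $[A_B\,|\,0]$, and so are dependent. Thus $p_I+p'_I=0$, which forces $p_I=p'_I=0$, a contradiction.
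\end{proof}

We close with the cases left open by Theorem \ref{main_intro}. Its lower bounds use nondegeneracy, as well as continuity at matrices with repeated eigenvalues. Over $\C$ the number of lattices is optimal, but the least total number of particles is only shown to lie between $3\binom{n+1}{3}$ and $5\binom{n+1}{3}$.

\begin{prob}
What is the least total size of a global tridiagonalization over $\C$? How small can a continuous equivariant embedding be if nondegeneracy is dropped, or if it is defined only on a single orbit $\Orb_\lambda$?
\end{prob}

\end{document}
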